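# Sorting with Persistent Comparison Errors: Every Error Probability, Optimal Constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to sort $n$ elements when each comparison is wrong with probability $p$ and repeating it returns the same answer. Geissmann, Leucci, Liu and Penna obtained maximum dislocation $O(\log n)$ and total dislocation $O(n)$ in $O(n\log n)$ time, first for $p<1/16$ and later for $p<1/4$. They left the range up to $1/2$ open.

We give an $O(n\log n)$-time algorithm for every fixed $p<1/2$. We also determine the optimal leading constants of the number of comparisons, the maximum dislocation and the total dislocation, and our algorithm comes arbitrarily close to all three at once. For example, the smallest maximum dislocation achievable with probability tending to one is $(1+o(1))\ln n/\ln\frac1{4p(1-p)}$. The lower bounds hold regardless of running time.

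## 1 Introduction

Suppose that the true order of $n$ elements can be observed only through comparisons, each of which is wrong independently with probability $p<1/2$. The errors are *persistent*: each pair has one answer, however often it is compared. We call this the *uniform model*. In the more general *bounded model*, each pair has its own unknown error probability, which is at most $p$.

The true order cannot be recovered exactly. An output is therefore judged by the *dislocation* of its elements, the distance between position and true rank. The two standard measures are the maximum and the total dislocation.

Geissmann, Leucci, Liu and Penna [6] achieved the optimal orders of growth, $O(\log n)$ and $O(n)$, in $O(n\log n)$ time for $p<1/16$. Their later paper [7] reaches $p<1/4$ in the uniform model and $p<1/11$ in the bounded model, and poses the full range as an open problem. Neither paper determines the leading constants. This raises the following question:

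> *For every $p<1/2$, can an $O(n\log n)$-time algorithm sort as accurately, and with as few comparisons, as an algorithm with unlimited time?*

We show that it can. Define
$$C=\ln2+p\ln p+(1-p)\ln(1-p),\qquad D=(1-2p)\ln\frac{1-p}{p},\qquad I=\ln\frac1{4p(1-p)}.$$
Let $\mathrm{opt}_N$ be the least expected total dislocation of any rule that sees all comparisons among $N$ uniformly shuffled elements in the uniform model. Put $\tau=\sup_N\mathrm{opt}_N/N$. By Lemma 1 below, $\tau$ is positive and finite, and it is the limit of $\mathrm{opt}_N/N$.

**Theorem 1.** *Fix $p\in(0,1/2)$, $a\ge0$ and $\varepsilon>0$. There is a randomized algorithm with worst-case running time $O(n\log n)$ that, for large $n$, compares at most*
$$\Big(\frac1C+\frac{1+a}{D}+\varepsilon\Big)n\ln n$$
*pairs. In the uniform model, with probability $1-o(n^{-a})$, its output has*
$$\text{maximum dislocation}\le\Big(\frac{1+a}{I}+\varepsilon\Big)\ln n\qquad\text{and}\qquad\text{total dislocation}\le(\tau+\varepsilon)n.$$
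*The same holds in the bounded model, with $O(n)$ as the bound on the total dislocation.*

None of the three constants can be improved, even separately.

**Theorem 2.** *Fix $p,a,\varepsilon$ as above. Run any algorithm on a uniformly shuffled input in the uniform model.*

1. *If it achieves maximum dislocation $n^{o(1)}$ with probability $1-o(n^{-a})$, then it compares at least $(\frac1C+\frac{1+a}D-o(1))\,n\ln n$ pairs in expectation.*
2. *For large $n$, its maximum dislocation exceeds $(\frac{1+a}I-\varepsilon)\ln n$ with probability at least $n^{-a}/2$.*
3. *Its total dislocation is at least $(\tau-\varepsilon)n$ with probability $1-o(1)$.*

| Reference | Range of $p$ | Time | Max dislocation | Total dislocation |
|---|---|---|---|---|
| [3] | $p<1/2$ | $n^{3+c(p)}$ | $O(\log n)$ | $O(n)$ |
| [6] | $p<1/16$ | $O(n\log n)$ | $O(\log n)$ | $O(n)$ |
| [7] | $p<1/4$ | $O(n\log n)$ | $O(\log n)$ | $O(n)$ |
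| **Theorem 1** | $p<1/2$ | $O(n\log n)$ | $(1/I+\varepsilon)\ln n$ | $(\tau+\varepsilon)n$ |
| **Theorem 2** (lower bounds) | $0<p<1/2$ | any | $(1/I-\varepsilon)\ln n$ | $(\tau-\varepsilon)n$ |

*Table 1: Results in the uniform model. Ours are shown for $a=0$.*

The algorithm knows $p$, and the constants hidden in its running time are very large. We have no closed formula for $\tau$.

### 1.1 Main Intuition and Techniques

**Reducing the dislocation.** To estimate the rank of $x$, we sample a constant number of elements near $x$, order them by brute force, and locate $x$ among them by majority votes. A large enough sample works for any $p<1/2$. The analysis tolerates an input order that depends on the errors, so the step can be repeated at geometrically decreasing scales.

**Reaching the optimal dislocations.** After these steps, a typical segment of large constant length contains almost exactly an interval of ranks. Applying the optimal rule to each segment gives total dislocation close to $\tau n$. A few elements may remain far from their ranks. For each of them we slide a window of $2k$ positions until the majority changes side. An error greater than $k$ then requires about half of $2k$ comparisons to be wrong, which has probability about $e^{-Ik}$.

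**Saving comparisons.** A search with about $(\ln n)/C$ comparisons places most elements in the right region. To detect the exceptions, we compare each element with about $(1+a)(\ln n)/D$ neighbors on either side. Each such comparison serves both of its elements.

### 1.2 Related works

Braverman and Mossel [3] introduced the model and analyzed the order that disagrees with the fewest comparisons. We use that order on our samples. Halving a window size comes from WindowSort [5], where the lower bounds $\Omega(\log n)$ and $\Omega(n)$ also appear. From [6] we take the use of fresh nearby elements in place of repeated comparisons, and the use of locality to prove concentration. Brute force on small samples is familiar from approximation schemes for dense problems [1]. Mao, Weed and Rigollet [11] found the minimax total error up to constant factors.

When comparisons can be repeated independently, Gu and Xu [9] showed that *exact* sorting takes $(1/C+1/D\pm o(1))\,n\ln n$ comparisons. Our results show that the same constant governs *approximate* sorting with persistent errors. We follow their outer plan of sampled pivots, a cheap search and later correction. We also adapt their lower-bound idea of separating comparisons inside groups from comparisons between groups.

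Our search uses the posterior-median method of Horstein [10] and of Burnashev and Zigangirov [4]. As in [2, 8], it then searches a short list of candidates.

### 1.3 Paper Organization

Section 2 fixes notation and Section 3 gives the search procedures. Section 4 proves Theorem 1 using a local sorting routine, which is constructed in Section 5. Section 6 proves Theorem 2. The proof of Lemma 1 is in the appendix.

## 2 Preliminaries

Throughout, $n$ is large and $L=\lceil\ln n\rceil$. Constants may depend on $p,a,\varepsilon$, and $c$ denotes a small positive constant. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $n^{-\omega(1)}$. Sections 3–5 use the bounded model unless stated otherwise.

Comparisons, arithmetic operations and drawing a random integer take constant time. Answers are stored in a lazily initialized table, so no pair is paid for twice.

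In an order $\sigma$ of $N$ elements, $x$ has position $\sigma(x)$ and true rank $r(x)$, both in $\{1,\dots,N\}$. Its *span* is the closed interval between them. Two inverted elements have intersecting spans. The dislocation of $x$ is the absolute difference between the number of smaller elements after it and the number of larger elements before it. We say that $x$ *errs on* $y$ if their comparison is wrong.

Let $\mathrm{KL}(\theta)=\theta\ln\frac\theta p+(1-\theta)\ln\frac{1-\theta}{1-p}$. Then $\mathrm{KL}(p)=0$, $\mathrm{KL}(1/2)=I/2$ and $\mathrm{KL}(1-p)=D$, so strict convexity gives $I<D$. We use three standard facts.

- **(F1)** For $\theta\ge p$, the probability that at least $\theta j$ of $j$ fixed comparisons are wrong is at most $e^{-j\,\mathrm{KL}(\theta)}$. This is the Chernoff bound.
- **(F2)** Consider at most $n$ random variables, each bounded by $L^{O(1)}$, that can be split into $L^{O(1)}$ families of independent variables. W.o.p. their sum is within $n^{2/3}$ of its mean. Apply Hoeffding's inequality to each family.
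- **(F3)** Mark elements independently, each with probability at most $e^{-c\sqrt L}$. W.o.p. every interval of at most $L^9$ ranks contains at most $L^{0.6}$ marked elements. Indeed, the failure probability is at most $n(L^9e^{-c\sqrt L})^{L^{0.6}}$.

**Lemma 1.** *In the uniform model, $p\le\tau<\infty$. For each $\varepsilon>0$, every rule applied to $N$ shuffled elements has total dislocation at least $(\tau-\varepsilon)N$ with probability $1-o(1)$ as $N\to\infty$, uniformly over rules. The total dislocation $Z_N$ of an optimal rule satisfies $\mathbb E(Z_N-\tau N)_+=o(N)$.*

## 3 Noisy Binary Search

We search among *pivots* $P_1,\dots,P_q$, where $q<n$. Each pivot is a set of $L^2$ elements, all smaller than those of the next pivot. The *zone* of $P_j$ is the interval of ranks from $\min P_j$ to $\max P_j$.

Let $U_j$ be the interval of ranks from $\min P_j$ to $\max P_{j+1}$, with $U_0$ starting at $1$ and $U_q$ ending at $n$. The *label* $j$ is *valid* for $x$ if $r(x)\in U_j$. An element in a zone has two consecutive valid labels, and any other element has one.

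The elements searched for lie outside the pivots, and the pivots are chosen independently of their comparisons with these elements.

`SafeSearch` is ordinary binary search, in which each pivot is judged by the majority of its $L^2$ comparisons with $x$. It takes $O(L^3)$ time. By (F1), w.o.p. the majority is correct for every $x$ and every pivot whose zone avoids $r(x)$. On this event, all calls return valid labels.

The next procedure is cheaper but less reliable.

**Theorem 3.** *After $n^{o(1)}$ preprocessing time, a procedure `FastSearch` returns a valid label for $x$ with probability $1-e^{-\Omega(L^{1/6})}$. It takes $O(L)$ time and makes at most $L/C+o(L)$ comparisons, all between $x$ and pivot elements.*

*Proof.* To *query* a pivot, compare $x$ with one of its elements that has not been used before. There will be only $O(L)$ queries, so such an element always exists.

Let $\Lambda=\lceil e^{\sqrt L}\rceil$. Add error-free pivots at $+\infty$ until there are $\Lambda^{\lceil\sqrt L\rceil}$ labels. Each of $\lceil\sqrt L\rceil$ rounds splits the current range of labels into equal parts $0,\dots,\Lambda-1$ and selects one. Call the pivot between parts $i-1$ and $i$ *separator $i$*. A round has two phases.

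1. Start with the uniform probability density on $[0,\Lambda)$ and repeat the following $T=\lceil(\ln\Lambda+L^{1/3})/C\rceil$ times. Let $z$ be the median and $i=\lfloor z\rfloor$. Query separator $i$; if $i=0$, take the answer to be "$x$ is larger". Multiply the density by $2(1-p)$ on the indicated side of $z$ and by $2p$ on the other side. Record those of the separators $i-2,\dots,i+3$ that exist.
2. Run binary search on the recorded separators, judging each by the majority of $\lceil L^{1/3}\rceil$ queries. Select the part immediately above the last separator judged smaller than $x$, or part $0$ if there is none.

Suppose part $i^*$ contains a valid label. Separators below $i^*$ lie entirely below $x$, and separators above $i^*+1$ lie entirely above $x$.

While $|i-i^*|>1$ in the first phase, the answer points towards $[i^*,i^*+1)$ with conditional probability at least $1-p$. The logarithm of the mass of this interval then has bounded increments of conditional mean at least $C$. It starts at $-\ln\Lambda$ and never exceeds $0$. By Azuma's inequality, some step has $|i-i^*|\le1$, except with probability $e^{-\Omega(L^{2/3}/T)}=e^{-\Omega(L^{1/6})}$.

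In that case all existing separators among $i^*-1,\dots,i^*+2$ are recorded. Except with probability $e^{-\Omega(L^{1/3})}$, the second phase misjudges no separator whose zone avoids $r(x)$. It then selects part $i^*$, or an adjacent part across a separator whose zone contains $r(x)$. Either contains a valid label. A union bound over the rounds gives the success probability.

A round makes at most $\sqrt L/C+O(L^{1/3}\log L)$ queries. Its decision tree has $2^{O(\sqrt L)}$ nodes and depends only on $n$ and $p$. We build this tree once, after which each query takes constant time. ∎

## 4 Optimal Sorting Algorithm

### 4.1 The algorithm

Fix $b>1+a$ with $(b-1-a)/I<\varepsilon/2$. Since $I<D$, also $(b-1-a)/D<\varepsilon/2$. Set
$$k=\lceil bL/I\rceil,\qquad \ell=\lceil bL/D\rceil,\qquad \ell^*=\ell+\lceil12L^{0.8}\rceil .$$

We need two routines, both constructed in Section 5. They act on a set $V$ of $N\le n$ elements that is chosen independently of the errors inside it. In their guarantees, ranks are taken within $V$.

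**Lemma 2.** *`CoarseSort` orders $V$ in $O(NL^3)$ time, with maximum dislocation at most $L^2$ w.o.p.*

**Theorem 4.** *Let $d\in[L^2,L^9]$ be a power of two, and let $\sigma$ be an order of $V$ that may depend on the errors. Outside an event of probability $N\cdot o(n^{-1-a})+n^{-\omega(1)}$, if $\sigma$ has maximum dislocation at most $d$, then `LocalSort`$(\sigma,d)$ has the following properties.*

1. *It takes $O((N+d)L)$ time. All but $O((N+d)L^{0.7})$ of the pairs it compares have rank distance at most $\ell^*$.*
2. *Its output has maximum dislocation at most $k+O(L^{0.7})$.*
3. *If $N=n$, its output has total dislocation $O(n)$, and at most $(\tau+\varepsilon)n$ in the uniform model.*

Let $M=3L^8$, and let $d$ be the smallest power of two that is at least $3M$.

**Algorithm 1: `PivotSort`**

1. Shuffle the input. Put each element into a set $A$ independently with probability $L^{-4}$, and run `CoarseSort` on $A$.
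2. For $1\le j\le q=\lfloor|A|/L^4\rfloor$, let $P_j$ consist of the elements of $A$ in positions $(jL^4-L^2,\,jL^4]$. Give the element of $A$ in position $i$ the label $\lfloor i/L^4\rfloor$.
3. Label all other elements by `FastSearch`. Those with label $j$ form the *block* $V_j$.
4. If $|V_j|>M$, *dissolve* $V_j$. Otherwise run `LocalSort`$(V_j,d)$, and apply `SafeSearch` to the first $L^2$ and the last $L^2$ elements of the result. Dissolve $V_j$ if any of these searches returns a label outside $\{j-1,j,j+1\}$.
5. Relabel all elements of dissolved blocks by `SafeSearch`.
6. Order all $n$ elements by label, and return the result of `LocalSort` on this order with parameter $d$.

If the algorithm is about to exceed the time or comparison budget of Theorem 1, it stops and returns an arbitrary order.

### 4.2 Analysis

By Chernoff bounds, w.o.p. $|A|\le2n/L^4$, and every interval of $u\ge L^6$ ranks contains at least $u/(2L^4)$ elements of $A$. By Lemma 2, w.o.p. the ranks of $P_j$ within $A$ lie in $(jL^4-2L^2,\,jL^4+L^2]$. The pivots are therefore correctly ordered, and
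$$q\le 2n/L^8,\qquad |U_j|\le M,\qquad\text{each zone has at most }6L^6\text{ ranks}.$$

Call an element *lost* if `FastSearch` gives it an invalid label. Given the pivots, different searches use disjoint sets of pairs and are independent. By Theorem 3 and (F2), w.o.p. at most $n/L^{12}$ elements are lost.

The blocks are determined by comparisons involving $A$, so Theorem 4 applies to each block sorted in Step 4. It also applies to the whole input in Step 6. These sets have total size at most $2n$. Hence, with probability $1-o(n^{-a})$, the above events hold, all safe searches are valid, and no exceptional event of Theorem 4 occurs. We assume this from now on.

**Lemma 3.** *The order by labels in Step 6 has maximum dislocation at most $d$.*

*Proof.* We claim that an element with final label $j$ has its rank in the interval $U_{j-1}\cup U_j\cup U_{j+1}$. This is immediate for elements of $A$ and for relabeled elements.

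Consider a block that is not dissolved. It has at most $M\le d$ elements, so `LocalSort` orders it with maximum dislocation less than $L^2$. Its smallest and largest elements were therefore tested. Both lie in the stated interval, and so does the whole block.

It follows that inverted elements have rank distance at most $3M\le d$. ∎

**Lemma 4.** *The algorithm takes $O(nL)$ time and compares at most $(1/C+b/D+o(1))\,nL$ pairs.*

*Proof.* `CoarseSort` costs $O(n/L)$. The fast searches take $O(nL)$ time and at most $nL/C+o(nL)$ comparisons.

A dissolved block contains a lost element, and at most $M$ elements that are not lost. Thus $O(n/L^4)$ elements are relabeled. Step 4 makes $O(n/L^6)$ further safe searches, so all safe searches together cost $O(n/L)$.

Since $(q+1)d=O(n)$, the calls to `LocalSort` take $O(nL)$ time. Apart from $O(nL^{0.7})$ pairs, they compare only pairs whose rank distance is at most $\ell^*$, either in the whole input or within a block. There are at most $n\ell^*$ pairs of the first kind.

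Now take a pair of the second kind that is not of the first, and let $x$ be its smaller element. One of the $\ell^*$ true successors of $x$ is missing from the block of $x$. Hence $x$ or one of these successors belongs to $A$, is lost, or lies in a zone. Only $O(n/L^2)$ elements are of these three types. So there are $O(n/L)$ choices of $x$, and $O(n)$ such pairs. ∎

Lemma 4 shows that the budgets are respected. Lemma 3 and Theorem 4 give the dislocation bounds. This proves Theorem 1.

## 5 LocalSort

`LocalSort` runs three procedures in turn: `Refine`, `Polish` and `Repair`. To avoid boundary cases, we fill all positions outside $\{1,\dots,N\}$ with dummy elements. A dummy has rank equal to its position, never moves, and is compared without error.

### 5.1 Halving the dislocation

Let $\eta=(1-2p)/20$. Choose a large integer constant $h$, and put $g=128h$ and $\delta=1/(25g)$. Then choose a sufficiently large constant power of two $m_0$. Let $m\ge m_0$ be a power of two.

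A *trial* for the element $x$ in position $t$ works as follows.

1. Choose a uniformly random set of $g$ elements from positions $(t-2m,\,t+2m]$.
2. By brute force, find an order of this sample that disagrees with the fewest comparisons. Cut it into $128$ consecutive *chunks* of $h$ elements.
3. Let $j$ be the number of chunks among $33,\dots,96$ in which a majority appears smaller than $x$. Return $t-m+jm/32$.

A trial takes constant time. The procedure `Step`$(m,R)$ computes, for every $x\in V$, a median $e(x)$ of $R$ independent trials, and then sorts $V$ by $e$. This takes $O(NR+m)$ time. Since $|e(x)-t|\le m$, **a step moves each element by at most $2m$ positions**.

Call a set of $g$ elements *misleading* if some order of it has more than $\eta^2h^2$ inverted pairs, at least half of which are compared wrongly. By (F1), a fixed set is misleading with probability at most $\xi=g!\,e^{-I\eta^2h^2/2}$. We take $h$ so large that $2\xi\cdot3^g\le0.01$.

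**Definition 1.**

- $x$ is *$m$-regular* if it errs on at most a $(p+\eta)$-fraction of every interval of $m/32$ ranks contained in $[r(x)-2m,\,r(x))$ or in $(r(x),\,r(x)+2m]$.
- $x$ is *$m$-calm* if at most a $2\xi$-fraction of the $g$-subsets of the ranks $[r(x)-4m,\,r(x)+4m]$ are misleading.
- The current order is *$m$-tame at $x$* if $x$ has dislocation at most $m$, and at most $\delta m$ elements of dislocation greater than $m$ have a span meeting $[r(x)-3m,\,r(x)+3m]$.

The first two properties depend only on the errors. Regularity fails with probability at most $e^{-cm}$, by (F1). Calmness fails with probability at most $e^{-cm^2}$, by McDiarmid's inequality: the fraction of misleading sets depends on $O(m^2)$ comparisons, and each changes it by $O(m^{-2})$.

**Lemma 5.** *Fix the errors and the current order. If all three properties hold for $x$, then a trial returns a value within $m/32$ of $r(x)$ with probability at least $3/4$.*

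*Proof.* Let $Y$ be the set of at most $\delta m$ elements in the definition of tameness. For $32\le i\le96$, put $u_i=t-2m+im/32$. These points run from $t-m$ to $t+m$. For $i\ge33$, put $J_i=(u_{i-1},u_i]$.

The sampling window contains $im/32$ elements of rank at most $u_i$, up to an error of $|Y|$. Indeed, the error comes from elements before the window with rank above $u_i$, and from elements after the window with rank at most $u_i$. All of these belong to $Y$. Note also that the window's elements outside $Y$ have ranks within $4m$ of $r(x)$.

With probability at least $3/4$, all of the following hold.

- (a) The sample avoids $Y$ and is not misleading.
- (b) For each $i$, the number of sampled elements of rank at most $u_i$ is within $\eta h$ of $ih$.
- (c) For each $J_i$ not containing $r(x)$, the element $x$ errs on at most $(p+2\eta)h$ sampled elements with rank in $J_i$.

By calmness, (a) fails with probability at most $g\delta/4+2\xi\binom{8m+1}{g}/\binom{4m}{g}\le0.02$. The counts in (b) and (c) are hypergeometric, with variance at most $g$. Their means are within $0.01$ of $ih$ and at most $(p+\eta)h$, respectively. Chebyshev's inequality handles them once $h$ is large.

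The computed order has no more disagreements than the true order, so at least half of its inverted pairs are compared wrongly. By (a), it has at most $\eta^2h^2$ inversions. If $u$ of its first $j$ elements are not among the $j$ smallest of the sample, it has at least $u^2$ inversions. Hence $u\le\eta h$.

Together with (b), this shows that all but $4\eta h$ elements of chunk $i$ have rank in $J_i$. If $r(x)\notin J_i$, then by (c) at most $(p+6\eta)h<h/2$ votes put $x$ on the wrong side of $J_i$. So every such chunk has the correct majority. Since $r(x)\in[t-m,t+m]$, the claim follows. ∎

Call $x$ *accurate* in a step if $|e(x)-r(x)|\le m/32$. Given the errors and all earlier random choices, the events "$x$ has the three properties but is not accurate" are independent. By Hoeffding's inequality, each has probability at most $e^{-R/8}$.

Using auxiliary randomness, enlarge each of these events to have conditional probability exactly $e^{-R/8}$, and call $x$ *$m$-unlucky* if the enlarged event occurs. These marks are independent of one another and of the errors. Call $x\in V$ *$m$-faulty* if it is not $m$-regular, not $m$-calm, or $m$-unlucky. We then have:

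> **(★)** If $x$ is not $m$-faulty and the order is $m$-tame at $x$, then $x$ is accurate. Two accurate elements that are inverted after the step have rank distance at most $m/16$.

*Proof of Lemma 2.* Assume $N>L^2$, since otherwise any order will do. `CoarseSort` runs `Step`$(m,L^2)$ for the powers of two $m\in[L^2,2N)$, in decreasing order. W.o.p. no element is ever faulty. By (★), each step lowers the bound on the maximum dislocation from $m$ to $m/16$. ∎

### 5.2 Refine

`Refine` runs `Step`$(m,\lceil\sqrt L\rceil)$ at the *scales* $m=d,d/2,\dots,m_0$. It uses $O((N+d)\sqrt L\log L)$ time and comparisons. All statements about dislocations below assume that the input has maximum dislocation at most $d$. By the movement bound, no dislocation then exceeds $5d$ at any time.

**Lemma 6.** *W.o.p. there is a set $X$, with at most $L^{0.7}$ elements in any interval of $d$ ranks, such that every element outside $X$ has dislocation at most $5L^{0.8}$ after `Refine`.*

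*Proof.* Let $m_1$ be the smallest scale that is at least $L^{0.8}$. Let $X$ consist of the elements that are faulty at some scale $m\ge m_1$.

W.o.p. all elements are calm at these scales. At a fixed scale, failures of regularity above $r(x)$ are independent for different $x$, because they concern disjoint sets of pairs. The same holds for failures below $r(x)$. Apply (F3) to these two families and to the unlucky marks, at each of the $O(\log L)$ scales. This gives the bound on $X$.

Suppose that before a step at scale $m\ge m_1$, all elements outside $X$ have dislocation at most $m$. This is true for $m=d$. Spans have length at most $5d$, and $L^{0.7}=o(m)$, so the order is $m$-tame at every $x\notin X$. By (★), the new dislocation of such an $x$ is at most $m/16+O(L^{0.7})\le m/2$.

By induction, these elements have dislocation at most $m_1/2$ after the step at scale $m_1$. Later steps add at most $2m_1$, and $m_1\le2L^{0.8}$. ∎

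**Lemma 7.** *There are a constant $K$ and random variables $w_1,\dots,w_N\le10d$ with the following properties.*

1. *After `Refine`, every element whose span contains $t$ has dislocation at most $w_t$.*
2. *$\mathbb E\,w_t^2\le K$.*
3. *$w_t$ is determined by the errors among, and the unlucky marks of, the elements with rank within $64d$ of $t$.*

*Proof.* Call $x$ *clean at scale $m$* if, for every scale $m'\ge m$, no $m'$-faulty element lies within rank distance $30(2m'-m)$ of $x$. It is then clean at all larger scales too. Let $\mu(x)$ be the largest scale at which $x$ is not clean, or $m_0/2$ if there is none. If $x$ is clean at scale $m$ and $\mu(y)\ge2m$, the triangle inequality gives
$$|r(x)-r(y)|>30(\mu(y)-m)\ge15\mu(y).\tag{1}$$

We claim that an element $x$ that is clean at scale $m$ has dislocation at most $m/2$ after the step at that scale. We use induction on decreasing $m$. The hypothesis on the input and the claim for larger scales give two facts.

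- If $\mu(y)\le m$, then $y$ has dislocation at most $m$ before the step, and at most $3m$ after it.
- If $\mu(y)\ge2m$, then $y$ had dislocation at most $\mu(y)$ before the step at scale $\mu(y)$, and at most $5\mu(y)$ from then on. By (1), its span stays more than $20m$ away from $r(x)$.

Thus the order is $m$-tame at every element within rank distance $6m$ of $x$. None of these elements is $m$-faulty, so all are accurate. An element inverted with $x$ after the step has a span meeting that of $x$. By the two facts, it lies within rank distance $6m$ of $x$. By (★), the distance is in fact at most $m/16$. This proves the claim.

Consequently every $y$ ends with dislocation at most $5\mu(y)$. Let $x$ have rank $t$, and put $w_t=10\mu(x)$. If $\mu(y)\ge4\mu(x)$, then (1) with $m=2\mu(x)$ shows that the span of $y$ avoids $t$. This proves property 1.

Property 3 follows from the definitions. For property 2, note that for every scale $m$,
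$$\Pr(\mu(x)=m)\le\sum_{\text{scales }m'\ge m}121\,m'\big(2e^{-cm'}+e^{-\sqrt L/8}\big).$$
Multiplying by $m^2$ and summing gives $O(1)$, because $d\le L^9$. ∎

### 5.3 Polish

Let $w$ and $B\ge2w$ be integer constants, chosen below. `Polish` cuts the sequence into *segments* of $B$ positions and leaves any remainder unchanged. It shuffles a copy of each segment and applies a fixed rule attaining $\mathrm{opt}_B$. The resulting proposal replaces the segment if the elements move by at most $2wB$ positions in total. This takes $O(N)$ time.

**Lemma 8.** *Let $N=n$. After `Polish`, w.o.p. the sum of the squared dislocations is $O(n)$. In the uniform model, for suitable $w$ and $B$, w.o.p. the total dislocation is at most $(\tau+\varepsilon/2+o(1))\,n$.*

*Proof.* No element moves by more than $B$. So the sum of squares is at most $\sum_t(w_t+B)^2$, which is $O(n)$ w.o.p. by Lemma 7 and (F2).

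Now assume the uniform model, and consider the segment $(s,s+B]$. Before `Polish`, it contributes at most $W=\sum_{s<t\le s+B}w_t$ to the total dislocation. Call it *good* if $w_s\le w$, $w_{s+B}\le w$ and $W\le wB$, where $w_0=0$.

By Markov's inequality, the segment is bad with probability at most $3K/w^2$. After `Polish`, a bad segment contributes at most $W+2wB$. Since $\mathbb EW^2\le KB^2$, the Cauchy–Schwarz inequality gives
$$\mathbb E\big[(W+2wB)\mathbf 1_{\rm bad}\big]\le8KB/w.$$

If the segment is good, its set $G$ of elements contains all ranks in $(s+w,\,s+B-w]$ and is contained in $(s-w,\,s+B+w]$. So $G$ belongs to a fixed family of at most $2^{4w}$ sets of size $B$. Exactly $w$ elements of $G$ have rank at most $s+w$. Sorting $G$ perfectly would therefore leave at most $2w$ elements misplaced, each by at most $2w$.

For the analysis, draw an independent shuffle in advance for every set $G$ in the family. Let $Z(G)$ be the total dislocation, within $G$, of the rule's output. Each $Z(G)$ is distributed as $Z_B$. By Lemma 1, their maximum $Z^*$ satisfies
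$$\mathbb EZ^*\le\tau B+2^{4w}\,\mathbb E(Z_B-\tau B)_+=\tau B+2^{4w}o(B).$$
Taking this maximum removes the need for the actual set $G$ to be independent of the errors.

In a good segment, the proposal contributes at most $Z^*+4w^2$. If it is rejected, it contributes more than $2wB-W\ge W$, so the retained order is no worse. In all cases the segment contributes at most
$$Z^*+4w^2+(W+2wB)\mathbf 1_{\rm bad}.$$

Choose first $w$ and then $B$ so large that this has mean at most $(\tau+\varepsilon/2)B$. These variables are $O(d)$, and each depends only on its own shuffles and on errors and marks within $O(d)$ ranks of its segment. So (F2) applies to their sum. The remainder contributes $O(d)$. ∎

### 5.4 Repair

Since $\mathrm{KL}(1-p)=D$ and $b>1+a$, we can fix $\beta>0$ such that $1-p-2\beta>p$ and $b\,\mathrm{KL}(1-p-2\beta)>(1+a)D$. `Repair` treats the element $x$ in position $t$ as follows.

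1. $x$ *passes* if at most $(p+\beta)\ell$ of the next $\ell$ elements appear smaller than it, and at most $(p+\beta)\ell$ of the previous $\ell$ elements appear larger. In that case set $e(x)=t$.
2. Otherwise, let $f(u)$ count the elements in positions $(u-k,\,u+k]$ that appear smaller than $x$. Let $e(x)$ be the smallest $u\in[t-7d,\,t+7d]$ with $f(u)\le k$, or $t$ if there is none. Clip $e(x)$ to $[1,N]$. A sliding window does this in $O(d)$ time.

Finally, `Repair` sorts $V$ by $e$.

*Proof of Theorem 4.* Assume the conclusion of Lemma 6. When `Repair` starts, all dislocations are at most $6d$, and those outside $X$ are at most $6L^{0.8}$. Each point therefore lies in $O(L^{0.8})$ spans. Consequently:

> **(†)** For every interval $J$, the elements with position in $J$ and those with rank in $J$ differ in $O(L^{0.8})$ members.

We use three events. In the first two, $x$ ranges over $V$, and the intervals avoid $r(x)$ and lie within distance $15d$ of it.

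- (E1) In every interval of $\ell$ ranks, $x$ errs on fewer than $(1-p-2\beta)\ell$ elements.
- (E2) In every interval of $2k$ ranks, $x$ errs on fewer than $k-L^{0.9}$ elements.
- (E3) Every interval of $d$ ranks contains at most $L^{0.7}$ *atypical* elements. An element is atypical if it errs on more than $(p+\beta/2)\ell$ of its $\ell$ true successors, or of its $\ell$ true predecessors.

By (F1) and the choices of $\beta$, $\ell$ and $k$, each condition in (E1) and (E2) fails with probability at most $n^{-1-a-c}$. There are $O(Nd)$ conditions, so the total failure probability is $N\cdot o(n^{-1-a})$. Event (E3) holds w.o.p. by (F1) and (F3), applied separately to successors and predecessors.

*Time and comparisons.* By (†), every typical element outside $X$ passes. So each interval of $d$ ranks contains $O(L^{0.7})$ failing elements, and handling all of them costs $O((N+d)L^{0.7})$.

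The tests take $O(NL)$ time. A tested pair with both elements outside $X$ has rank distance at most $\ell^*$. At most $2\ell|X|=O(N+d)$ other pairs are tested. Together with the costs of `Refine` and `Polish`, this proves property 1.

*Maximum dislocation.* Suppose $r(x)>t+\ell$. By (E1), more than $(p+2\beta)\ell$ elements with rank in $(t,t+\ell]$ appear smaller than $x$. By (†), $x$ fails. The case $r(x)<t-\ell$ is symmetric. So a passing element satisfies $|e(x)-r(x)|\le\ell\le k$.

For a failing element, (E2) and (†) give $f(u)>k$ for all scanned $u<r(x)-k$, and $f(r(x)+k)<k$. Again $|e(x)-r(x)|\le k$.

Only failing elements have $e(x)\ne t$, and for them $|e(x)-t|\le7d$. Hence, for every $u\in[0,N]$, the number of elements with $e(x)\le u$ is $u\pm O(L^{0.7})$. Sorting therefore places each $x$ within $O(L^{0.7})$ of $e(x)$. This proves property 2.

*Total dislocation.* Let $N=n$, and let $\sigma$ and $\sigma'$ be the orders before and after `Repair`. Sorting by $e$ minimizes $\sum_x|\sigma'(x)-e(x)|$ over all orders. So `Repair` increases the total dislocation by at most
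$$2\sum_x|\sigma(x)-e(x)|\le2\sum_{x\text{ fails}}\big(k+|\sigma(x)-r(x)|\big).$$
There are $O(nL^{0.7}/d)=o(n/L)$ failing elements. By Cauchy–Schwarz and the first part of Lemma 8, the right side is $o(n)$. Property 3 now follows from Lemma 8. ∎

## 6 Lower Bounds

We now prove Theorem 2. Part 3 is contained in Lemma 1.

### 6.1 Number of comparisons

We may assume that no pair is compared twice. Suppose the algorithm achieves maximum dislocation at most $k=n^{o(1)}$, except with probability $\varphi=o(n^{-a})$. Put $W=2k+2$, and divide the ranks into consecutive *groups* of size $WL$, the last possibly smaller. A comparison is *internal* if both elements lie in the same group, and *external* otherwise. Part 1 of Theorem 2 is the sum of the next two bounds.

**Lemma 9.** *The expected number of internal comparisons is at least $(1+a-o(1))\,n\ln n/D$.*

*Proof.* Let $\pi$ be the true order. For $t\le n-W$, obtain $\pi^t$ by moving the element of rank $t$ up by $W$ places. Let $Q_t$ count the comparisons made between rank $t$ and ranks $t+1,\dots,t+W$. Let $S_t$ be the number of correct answers among them minus the number of wrong ones.

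Put $\lambda=\ln\frac{1-p}p$. For fixed coins of the algorithm, the observed transcript is $e^{-\lambda S_t}$ times as likely under $\pi^t$ as under $\pi$.

Suppose the output succeeds for $\pi$. Relative to $\pi^t$, the moved element has dislocation at least $k+2$, and every other element has dislocation at most $k+1$. So the output fails for $\pi^t$. Moreover, $\pi^t$ and the output identify the moved element, and hence determine $(\pi,t)$. Summing over these distinct failures gives
$$\varphi\ \ge\ \mathbb E\Big[\mathbf 1_{\rm success}\sum_te^{-\lambda S_t}\Big].$$
For any small fixed $\zeta>0$, it follows that
$$\sum_t\Pr\big(\lambda S_t\le(1+a-\zeta)\ln n\big)\le\varphi n+\varphi n^{1+a-\zeta}=o(n).$$

Given $\pi$, the quantity $\lambda S_t$ is the value after $Q_t$ steps of a random walk with increments $\pm\lambda$ and drift $\lambda(1-2p)=D$. By Kolmogorov's maximal inequality, this walk exceeds $(1+a-\zeta)\ln n$ within its first $(1+a-2\zeta)\ln n/D$ steps with probability $o(1)$. So the expected number of $t$ with $Q_t\le(1+a-2\zeta)\ln n/D$ is $o(n)$.

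Different values of $t$ count different pairs. For all but $o(n)$ values of $t$, these pairs are all internal. Letting $\zeta\to0$ proves the lemma. ∎

**Lemma 10.** *The expected number $Q$ of external comparisons is at least $(1-o(1))\,n\ln n/C$.*

*Proof.* We use the group oracle of Gu and Xu [9]. Let $\Gamma$ be the assignment of elements to groups. Generate the order inside the groups from an independent uniform order $\nu$ of all elements. The oracle answers "same" for a pair in one group, and gives a noisy comparison otherwise.

A simulator that knows $\nu$ can run the algorithm with this oracle, generating the internal outcomes itself. It does not query pairs already known by transitivity to share a group. It therefore receives fewer than $n$ answers "same".

Condition on $\nu$ and on all the simulator's coins, which are independent of $\Gamma$. Consider the reference law in which each answer is independently "same" with probability $1/L$, and is otherwise a fair coin. For fixed $\Gamma$, an internal query contributes $\ln L$ to the divergence of the transcript from this law. An external query contributes $C-\ln(1-1/L)$.

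Mutual information is at most the average divergence from any reference law. So the information that the output carries about $\Gamma$ is at most
$$n\ln L+(C+O(1/L))\,Q.$$

On the other hand, $\Gamma$ has entropy at least $\ln n!-n\ln(WL)=(1-o(1))\,n\ln n$. Given the output, its entropy is at most $\ln2+n\ln(2k+1)+\varphi n\ln n=o(n\ln n)$. Comparing these bounds proves the lemma. ∎

### 6.2 Maximum dislocation

By shuffling its input first, we may assume that the algorithm has the same failure probability for every true order. We can therefore use any input distribution. Let $k=\lfloor(\frac{1+a}I-\varepsilon)\ln n\rfloor$, which we may assume is nonnegative.

Form $G=\lfloor n/(2k+3)\rfloor$ groups of $2k+3$ consecutive elements. The order is known, except that one designated element in each group is either first or last in that group, according to an independent fair coin.

Call a group *tied* if its designated element wins exactly $k+1$ of its $2k+2$ comparisons inside the group. Groups are tied independently, each with probability
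$$\rho=\binom{2k+2}{k+1}\big(p(1-p)\big)^{k+1}\ge\frac{e^{-I(k+1)}}{2k+3}.$$

Given all comparison outcomes, the coins remain independent, and those of tied groups remain fair. No position is within $k$ of both possible ranks of a designated element. Hence the probability of achieving maximum dislocation at most $k$ is at most $(1-\rho/2)^G\le e^{-G\rho/2}$.

Since $G\rho\ge n^{-a+\varepsilon I-o(1)}$, the failure probability is at least $n^{-a}/2$ for large $n$. This proves part 2 and completes the proof of Theorem 2. ∎

## A Omitted Proofs

### Proof of Lemma 1

We have $\mathrm{opt}_2=2p$, so $\tau\ge p$.

For finiteness, let $J$ be the number of inversions of an order with the fewest disagreements. At least half of its inverted pairs are compared wrongly, and at most $\binom{N+j-1}{j}$ orders have $j$ inversions. By (F1),
$$\mathbb E\,e^{IJ/4}\le\sum_{j\ge0}\binom{N+j-1}{j}e^{-Ij/4}=(1-e^{-I/4})^{-N}.$$
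Jensen's inequality gives $\mathbb EJ=O(N)$. The total dislocation is at most $2J$, so $\tau<\infty$.

Next, the total dislocation of an order $\sigma$ equals $2\sum_t\chi_t$, where
$$\chi_t=|\{x:r(x)\le t<\sigma(x)\}|=|\{x:\sigma(x)\le t<r(x)\}|.$$
Divide the ranks into consecutive groups. Suppose the order induced on one group has crossing number $\chi'$ at a threshold $t$ inside that group. Then $\sigma$ places some $\chi'$ elements of rank above $t$ before some $\chi'$ elements of rank at most $t$. Either all of the former have position at most $t$, or all of the latter have position above $t$. Thus $\chi_t\ge\chi'$. It follows that the total dislocation is at least the sum of the total dislocations of the induced orders.

Fix $j$ with $\mathrm{opt}_j/j>\tau-\varepsilon/2$, and use $\lfloor N/j\rfloor$ groups of size $j$. Condition on the membership of the groups, on all comparison outcomes, and on the rule's coins. The output is now fixed. The true orders inside the groups are independent, and each has the posterior law given its own group's comparisons.

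The induced total dislocations are therefore conditionally independent and bounded by $j^2$. Each has conditional mean at least the smallest posterior expected total dislocation for its group. These smallest values are themselves independent and bounded, with mean $\mathrm{opt}_j$. Two applications of Chebyshev's inequality show that the sum is at least $(\tau-\varepsilon)N$ with probability $1-o(1)$, uniformly over rules.

For an optimal rule this gives $\mathbb E(\tau N-Z_N)_+=o(N)$. Since $\mathbb EZ_N\le\tau N$, we conclude that $\mathbb E(Z_N-\tau N)_+\le\mathbb E(\tau N-Z_N)_+=o(N)$. ∎
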